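\documentclass[english]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{microtype}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title{Limits of averaging sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alcalde Cuesta and Rechtman proved that an averaging sequence weighted by a continuous cocycle yields a tangentially smooth measure on a compact lamination. We characterize the ergodic measures obtained in this way by a spectral inequality. The amenable ones always occur. If the leaves have property~A, no others do, and we show that this hypothesis is sharp. In general the limit need not be amenable, even for a minimal and uniquely ergodic lamination without holonomy.
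\end{abstract}

\maketitle

\section{Introduction}

Domains in the leaves of a compact foliated manifold whose boundaries are asymptotically negligible accumulate on a transverse invariant measure. This principle goes back to J.~F. Plante \cite{plante} and to S.~E. Goodman and Plante \cite{GP}. F.~Alcalde Cuesta and A.~Rechtman extended it to volumes weighted by a continuous cocycle with modular form $\eta$. By their main result \cite[Theorem~4.10]{AR}, an $\eta$-averaging sequence in leaves without holonomy yields a tangentially smooth measure with modular form $\eta$, provided that the plaques have bounded modified volume. The theorem does not say which measures are obtained, and their paper ends with the problem of showing that all of them are amenable \cite[\S 6.2]{AR}.
\medbreak

Here we turn their theorem into an equivalence. We first prove it with no condition on holonomy or on the plaques. We then show that an ergodic tangentially smooth measure $\mu$ with modular form $\eta$ is the limit of an $\eta$-averaging sequence if and only if
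$$
\lambda(f)\leq\int f\,d\mu\qquad\text{for every continuous function } f,
$$
where $\lambda(f)$ is the bottom of the spectrum of the weighted leafwise Laplacian with potential $f$. Without ergodicity, this inequality describes the closed convex hull of all the limits, which is a face of the set of measures with modular form $\eta$ (Theorem~\ref{thspectral}).
\medbreak

Next we solve the amenability problem. Every ergodic amenable measure is the limit of an averaging sequence in almost every leaf (Theorem~\ref{thamenable}). If the leaves have G.~Yu's property~A, every limit is amenable, so that \emph{an ergodic measure comes from an averaging sequence exactly when it is amenable} (Theorem~\ref{thA} and Corollary~\ref{corA}). In particular, the problem has a positive answer for transversely affine and transversely projective foliations. Property~A is the right hypothesis: a lamination without holonomy has it if and only if all the limits are amenable in all its extensions (Theorem~\ref{thsharp}). In general the answer is negative, already for $\eta=0$. One counterexample is a uniquely ergodic minimal set, without holonomy, of a $C^\infty$ foliation (Theorem~\ref{thsolenoid}). Another is a minimal, uniquely ergodic, transversely continuous foliation of a closed manifold (Theorem~\ref{thtorus}).
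\medbreak

That amenability produces F{\o}lner sets is due to Y.~Carri\`ere and \'E.~Ghys \cite{CG}, and in the weighted case to V.~A. Kaimanovich \cite{kaim97}; see also \cite{ARmin}. Theorem~\ref{thamenable} refines their argument so as to recover the measure. Non-amenable foliations with F{\o}lner leaves appear in \cite{kaim01} and \cite{ARmin}, but they are not minimal. The closest precedents of our results on property~A concern groups. H.~Jard\'on-S\'anchez, S.~Mellick, A.~Poulin and K.~Wr\'obel \cite{JMPW} characterized exact groups by the amenability of limits of finite invariant random equivalence relations, and E.~Bevilacqua and L.~Bowen \cite[Theorem~4.12]{BB} proved that limit-amenable actions of exact groups are amenable. For limits of unweighted finite graphs, compare O.~Schramm \cite{schramm}. The closest precedent of our examples is a minimal Cantor system of G.~Elek \cite{elekurs}, described there in terms of traces, which has both an amenable and a non-amenable invariant measure.
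\medbreak

Section~\ref{Spre} fixes the notation and states the results we borrow. The limits of averaging sequences are described in Section~\ref{Slim}, and their amenability is studied in Section~\ref{Sam}. Section~\ref{Sex} contains the examples, and Section~\ref{Sfc} discusses the hypotheses and one case which we do not settle.

\section{Preliminaries}\label{Spre}

\subsection{Laminations and graphs of plaques}

Let $M$ be a compact metrizable space with a $d$-dimensional lamination $\F$ and a Riemannian metric $g$ along the leaves, both tangentially smooth. Tangential smoothness is no restriction, see \cite[\S 2.1]{AR}. We fix a good foliated atlas $U_i=P\times T_i$, $1\leq i\leq m$, where $P$ is the open unit ball of $\rr^d$. We only use three of its properties: each $T_i$ is locally compact, separable and metrizable; on the plaques, $g$ is uniformly comparable to the Euclidean metric; and a plaque of $U_i$ meets at most one plaque of $U_j$.

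A point $y$ of $T=\bigsqcup T_i$ determines a plaque $P_y$, whose center we also call $y$, and a leaf $L_y$. We write $z=\gamma_{ij}(y)$ when $y\in T_i$, $z\in T_j$ and $P_y\cap P_z\neq\emptyset$. The partial homeomorphisms $\gamma_{ij}$ generate the relation $\R$ of lying in the same leaf. A leaf is \emph{without holonomy} if any two words in the $\gamma_{ij}$ which agree at one of its points $y\in T$ agree near $y$.

Let $\{\rho_i\}$ be a tangentially smooth partition of unity with $\supp\rho_i\subset U_i$. For $y\in T_i$, let $\rho_y$ be the function on $L_y$ equal to $\rho_i$ on $P_y$ and to $0$ elsewhere, and put $S_y=P_y\cap\supp\rho_i$. The functions $\rho_y$ form a partition of unity on each leaf. Two distinct points $y,z$ of $T_0=\{y\in T: S_y\neq\emptyset\}$ are \emph{neighbors} if $S_y\cap S_z\neq\emptyset$. Both $T_0$ and the set of pairs of neighbors are compact. Each leaf $L$ thus determines a connected graph $G_L$, quasi-isometric to $L$, with degrees less than $m$.

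\subsection{Tangentially smooth measures}

\begin{definition}
A foliated $1$-form $\eta$ is \emph{admissible} if it is continuous on $M$ and exact on each leaf. On a leaf we write $\eta=d\log h$, where the positive function $h$ is defined up to a constant factor.
\end{definition}

The modular form of a continuous cocycle $\delta:\R\to\rr^*_+$, constructed in \cite[\S 4.3]{AR}, is admissible. Indeed, $\sum_z\rho_z\log\delta(z,y)$ is a primitive on $L_y$, whether or not $L_y$ has holonomy.

Fix an admissible form $\eta$. The letter $C$ stands for positive constants which depend only on the data fixed so far. Integrals over leaves are taken with respect to the Riemannian volume. On a plaque $P_y$ of $U_i$ we have
$$
h\,d\!\vol=h(y)\,k_i(x,y)\,dx,
$$
where $k_i$ is continuous and $1/C\leq k_i\leq C$, because $\eta$ is continuous and bounded. In particular, the modified volume of the plaques is automatically bounded.

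\begin{definition}
A probability measure $\mu$ on $M$ is \emph{tangentially smooth with modular form $\eta$} if $\mu|_{U_i}=k_i(x,y)\,dx\,d\nu_i(y)$ for some finite Borel measures $\nu_i$ on $T_i$. We denote by $\M(\eta)$ the convex set of these measures, and by $\nu$ the measure $\sum\nu_i$ on $T$.
\end{definition}

Comparing two charts gives $d\nu(\gamma_{ij}y)/d\nu(y)=h(\gamma_{ij}y)/h(y)$. Hence $\nu$ is quasi-invariant, and for Borel functions $F\geq0$ on $\R$ and $f\geq 0$ on $M$,
\begin{align}
\int_T\sum_{z\in\R[y]}F(y,z)\,d\nu(y)&=\int_T\sum_{z\in\R[y]}F(z,y)\frac{h(z)}{h(y)}\,d\nu(y),\label{mtp}\\
\int_M f\,d\mu&=\int_T\Big(\frac1{h(y)}\int_{L_y}\rho_yfh\Big)\,d\nu(y).\label{disint}
\end{align}
If $\mu,\mu'\in\M(\eta)$ and $\mu'\ll\mu$, then $d\mu'/d\mu=d\nu'_i/d\nu_i$ on $U_i$, so this density is constant on almost every leaf. It follows that the extreme points of $\M(\eta)$ are the \emph{ergodic} measures, those for which every saturated Borel set is null or conull.

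\subsection{Amenability and property A}

We call $\mu\in\M(\eta)$ \emph{amenable} if $(\R,\nu)$ is amenable. By \cite{CFW} and \cite{kaim97}, this is equivalent to each of the following conditions, where $\|\cdot\|$ is the total variation norm.
\smallskip

\noindent
(H) On a conull saturated set, $\R$ is the increasing union of Borel equivalence relations $\R_n$ with finite classes.
\smallskip

\noindent
(R) There are Borel families of probability measures $\zeta^n_y$ on $\R[y]$ such that $\|\zeta^n_y-\zeta^n_z\|\to0$ for almost every $y$ and all $z\in\R[y]$.

\begin{definition}[see \cite{yu}, \cite{ET}]
A family of connected graphs of uniformly bounded degree has \emph{property~A} if for every $\varepsilon>0$ there is $r$ such that each graph of the family carries probability measures $\xi_y$, supported in the ball of radius $r$ about the vertex $y$, with $\|\xi_y-\xi_z\|\leq\varepsilon$ for all neighbors $y,z$. A family $\LL$ of leaves has property~A if $\{G_L\}_{L\in\LL}$ has it.
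\end{definition}

\begin{theorem}[Elek \cite{elekula}; see also {\cite[Theorem~1]{ET}}]\label{elek}
Such a family of graphs fails to have property~A if and only if there are $\kappa>0$ and non-empty finite sets $H_n$, each contained in one of the graphs, such that every $S\subset H_n$ with $|S|\leq n$ contains at least $\kappa|S|$ vertices with a neighbor in $H_n\setminus S$.
\end{theorem}

This is stated in \cite{ET} for one countable graph, possibly disconnected. It applies to families because a failure of property~A is witnessed by a countable subfamily.

\section{The measures defined by averaging sequences}\label{Slim}

In Section~\ref{Sexist} we show that all limits of averaging sequences are tangentially smooth, by means of an estimate which will be used again in Section~\ref{Sam}. In Section~\ref{Sspec} we characterize these limits.

\subsection{Existence of tangentially smooth measures}\label{Sexist}

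A \emph{domain} is a compact connected $d$-dimensional submanifold $V$ of a leaf, with piecewise smooth, possibly empty, boundary. As in the proof and the examples of \cite{AR}, we weight both volume and area by $h$:
$$
\vol_\eta(V)=\int_Vh,\qquad\area_\eta(\partial V)=\int_{\partial V}h,\qquad\iota(V)=\frac{\area_\eta(\partial V)}{\vol_\eta(V)}.
$$
Let $\mu_V$ be the probability measure on $M$ given by $\mu_V(f)=\vol_\eta(V)^{-1}\int_Vfh$.

\begin{definition}
A sequence of domains $V_n$ is an \emph{$\eta$-averaging sequence} if $\iota(V_n)\to0$. Its \emph{limit} is the weak limit of $\mu_{V_n}$, when this exists. For a non-empty family $\LL$ of leaves, $\A(\eta,\LL)$ is the set of limits of $\eta$-averaging sequences lying in leaves of $\LL$, and $\K(\eta,\LL)$ is its closed convex hull. We omit $\LL$ when it consists of all the leaves.
\end{definition}

A diagonal argument shows that $\A(\eta,\LL)$ is closed. The setting of \cite{AR} corresponds to the family of leaves without holonomy.

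We test measures with translations along the plaques. For a function $F$ on $\rr^d\times T_i\times M$ and $v\in\rr^d$, put $F_v(x,y,q)=F(x-v,y,q)$. A probability measure $\pi$ on $M\times M$ is \emph{$\varepsilon$-invariant} if
\begin{equation}\label{inv}
\Big|\int_{U_i\times M}\frac{F_v-F}{k_i}\,d\pi\Big|\leq\varepsilon
\end{equation}
for all $i$, all $v$, and all continuous $F$ with $|F|\leq1$ such that $F$ and $F_v$ have compact support in $P\times T_i\times M$. This condition is closed and convex in $\pi$.

\begin{lemma}\label{translation}
Let $V$ be a domain in a leaf $L$. Let $p\mapsto\xi_p$ be a map from $L$ to the probability measures on $M$ which is $\varepsilon$-Lipschitz for the norm $\|\cdot\|$. Then $d\pi(p,q)=d\xi_p(q)\,d\mu_V(p)$ is $C(\varepsilon+\iota(V))$-invariant.
\end{lemma}

\begin{proof}
Identify a plaque $P_y\subset L$ of $U_i$ with $P$. Its contribution to the integral in \eqref{inv} is
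$$
\frac{h(y)}{\vol_\eta(V)}\int_{P\cap(P-v)}\big(1_V(x+v)\,\xi_{x+v}-1_V(x)\,\xi_x\big)\big(F(x,y,\cdot)\big)\,dx .
$$
We may assume $|v|\leq2$. Since $P$ is convex, the integrand is bounded in absolute value by $|1_V(x+v)-1_V(x)|+C\varepsilon1_V(x)$. The first term vanishes unless the segment $[x,x+v]$ meets $\partial V\cap P$, so its integral is at most $|v|$ times the Euclidean area of $\partial V\cap P$. The contribution of $P_y$ is therefore at most
$$
C\,\frac{\area_\eta(\partial V\cap P_y)+\varepsilon\vol_\eta(V\cap P_y)}{\vol_\eta(V)} .
$$
It remains to sum over the plaques of $U_i$, which are disjoint.
\end{proof}

\begin{theorem}\label{thexist}
Let $\eta$ be an admissible form. Then:
\smallskip

\noindent
i) $\M(\eta)$ is closed, and for every $\eta$-averaging sequence $\{V_n\}$ each accumulation point of $\mu_{V_n}$ belongs to $\M(\eta)$ and is supported in the limit set of $\{V_n\}$;
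\smallskip

\noindent
ii) if $\eta$ is tangentially $C^1$, a measure $\mu\in\M(\eta)$ is harmonic if and only if $h$ is harmonic on the leaves of its support.
\end{theorem}

\begin{proof}
We claim that a probability measure $\mu$ belongs to $\M(\eta)$ if and only if
\begin{equation}\label{inv0}
\int_{U_i}\frac{F_v-F}{k_i}\,d\mu=0
\end{equation}
whenever $F(x,y)$ and its translate $F_v$ belong to $C_c(P\times T_i)$. Necessity is clear. Conversely, if \eqref{inv0} holds and $0\leq\psi\in C_c(T_i)$, the projection of $\psi(y)k_i^{-1}\mu$ to $P$ has vanishing distributional derivatives. It is then a multiple $\nu_i(\psi)\,dx$ of Lebesgue measure, and this defines $\nu_i$. The claim follows, and it shows that $\M(\eta)$ is closed. Lemma~\ref{translation}, with $\xi$ constant, gives \eqref{inv0} for every accumulation point of $\mu_{V_n}$. The assertion about the support is immediate.

For ii), let $f$ be tangentially smooth. Green's formula for $\rho_if$ on each plaque gives $\int\Delta_\F f\,d\mu=\int f\,(\Delta_\F h/h)\,d\mu$. The function $\Delta_\F h/h=\operatorname{div}\eta+|\eta|^2$ is continuous on $M$. So $\mu$ is harmonic exactly when this function vanishes on $\supp\mu$, which is saturated.
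\end{proof}

\subsection{A spectral characterization}\label{Sspec}

\begin{definition}
For a real function $f\in C(M)$, let
$$
\lambda_\LL(f)=\inf\Big\{\int_L\big(|\nabla\varphi|^2+f\varphi^2\big)h\ :\ L\in\LL,\ \varphi\in C^\infty_c(L),\ \int_L\varphi^2h=1\Big\}.
$$
\end{definition}

This is the infimum over $L\in\LL$ of the bottom of the spectrum of $-\Delta-\eta(\nabla\,\cdot)+f$ on $L^2(L,h\,d\!\vol)$. We pass between domains and functions as in the classical inequalities of Cheeger and Buser.

\begin{lemma}\label{smoothing}
For every domain $V\subset L$ there is $\varphi\in C_c^\infty(L)$ with $0\leq\varphi\leq1$ and
$$
\int_L\big(|\varphi-1_V|+|\nabla\varphi|^2\big)h\leq C\area_\eta(\partial V).
$$
\end{lemma}

\begin{proof}
Let $a_y$ be the Euclidean mean of $1_V$ on $P_y$, and put $\varphi=\sum a_y\rho_y$. This sum is finite, $|\nabla\varphi|\leq C$, and
$$
\varphi-1_V=\sum(a_y-1_V)\rho_y,\qquad\nabla\varphi=\sum(a_y-1_V)\nabla\rho_y .
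$$
The $L^1$ Poincar\'e inequality in the ball gives $\int_{P_y}|a_y-1_V|h\leq C\area_\eta(\partial V\cap P_y)$. Each point lies in at most $m$ plaques, so summing over $y$ proves the lemma.
\end{proof}

\begin{theorem}\label{thspectral}
Let $\eta$ be an admissible form on a compact lamination, and let $\LL$ be a non-empty family of leaves. Then:
\smallskip

\noindent
i) a probability measure $\mu$ on $M$ belongs to $\K(\eta,\LL)$ if and only if
\begin{equation}\label{spectral}
\lambda_\LL(f)\leq\int f\,d\mu\qquad\text{for all }f\in C(M);
\end{equation}

\noindent
ii) $\K(\eta,\LL)$ is a closed face of $\M(\eta)$, possibly empty;
\smallskip

\noindent
iii) an ergodic measure $\mu\in\M(\eta)$ is the limit of an $\eta$-averaging sequence in $\LL$ if and only if it satisfies \eqref{spectral}. Moreover, if $\LL$ contains an $\eta$-averaging sequence, it contains one with an ergodic limit.
\end{theorem}

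\begin{proof}
We abbreviate the notation to $\A$, $\K$ and $\lambda$. We first show that every $\mu\in\K$ satisfies
\begin{equation}\label{strong}
\lambda(f)\int\psi^2d\mu\leq\int\big(|\nabla\psi|^2+f\psi^2\big)\,d\mu
\end{equation}
for all continuous tangentially smooth functions $\psi$ on $M$. The inequality is linear and closed in $\mu$, so we may assume that $\mu$ is the limit of an averaging sequence $\{V_n\}$. Let $\varphi_n$ be given by Lemma~\ref{smoothing}, and normalize $h$ by $\vol_\eta(V_n)=1$. Then $\varphi_n^2h\,d\!\vol\to\mu$ and $\int|\nabla\varphi_n|^2h\to0$. Using $\psi\varphi_n$ as a test function for $\lambda(f)$ and letting $n\to\infty$, we obtain \eqref{strong}. The case $\psi=1$ is \eqref{spectral}.
\medbreak

Conversely, assume \eqref{spectral}. Let $f\in C(M)$ with $|f|\leq1$, and let $0<\varepsilon<1$. Applying \eqref{spectral} to $\varepsilon f$, we find $L\in\LL$ and $\varphi\in C_c^\infty(L)$ with
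$$
\int\varphi^2h=1,\qquad\int\big(|\nabla\varphi|^2+\varepsilon f\varphi^2\big)h<\varepsilon\mu(f)+\varepsilon^2 .
$$
Hence $\int|\nabla\varphi|^2h\leq3\varepsilon$. The function $u=\varphi^2$ satisfies $\int fuh<\mu(f)+\varepsilon$ and, by the Cauchy--Schwarz inequality, $\int|\nabla u|h\leq4\sqrt\varepsilon$. The coarea formula gives
$$
\int_0^\infty\Big(\varepsilon^{-1/4}\area_\eta\{u=t\}+\int_{\{u\geq t\}}fh\Big)dt<\mu(f)+5\varepsilon^{1/4},
$$
while $\int_0^\infty\vol_\eta\{u\geq t\}\,dt=1$. By Sard's theorem, there are a regular value $t>0$ and a component $V$ of $\{u\geq t\}$ such that
$$
\varepsilon^{-1/4}\iota(V)+\mu_V(f)<\mu(f)+5\varepsilon^{1/4}.
$$
In particular $\iota(V)\leq7\varepsilon^{1/4}$. Letting $\varepsilon\to0$, we get $\mu'\in\A$ with $\mu'(f)\leq\mu(f)$. So no continuous function separates $\mu$ from $\K$, and $\mu\in\K$ by the Hahn--Banach theorem. This proves i).
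\medbreak

By Theorem~\ref{thexist}, $\K\subset\M(\eta)$. Let $\mu\in\K$, and let $\mu'\in\M(\eta)$ be bounded by a multiple of $\mu$. Then $\mu'=\psi^2\mu$, where $\psi$ is bounded and agrees almost everywhere on $U_i$ with a function $\psi_i(y)$. Choose $\psi_{i,n}\in C_c(T_i)$ converging to $\psi_i$ in $L^2(\nu_i)$, and put $\psi^{(n)}=\sum_i\rho_i\psi_{i,n}$. In $L^2(\mu)$ we have
$$
\psi^{(n)}\to\psi,\qquad\nabla\psi^{(n)}=\sum_i(\psi_{i,n}-\psi)\nabla\rho_i\to0 .
$$
So \eqref{strong} gives $\lambda(f)\leq\mu'(f)$ for all $f$, and $\mu'\in\K$ by i). This proves ii).

By ii), the extreme points of $\K$ are its ergodic elements. By Milman's theorem they belong to the closed set $\A$, and by the Krein--Milman theorem they exist when $\K\neq\emptyset$. Together with i), this proves iii).
\end{proof}

\section{Averaging sequences and amenability}\label{Sam}

We now compare \eqref{spectral} with amenability. One implication always holds, and the other depends on the geometry of the leaves.

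\subsection{Amenable measures}

\begin{theorem}\label{thamenable}
Let $\mu\in\M(\eta)$ be amenable. Then $\mu\in\K(\eta,\LL)$ for every family $\LL$ containing $\mu$-almost every leaf. If $\mu$ is also ergodic, then $\mu$-almost every leaf contains an $\eta$-averaging sequence with limit $\mu$.
\end{theorem}

\begin{proof}
Let $\R_n$ be as in (H). Fix $f\in C(M)$ and $c>\mu(f)$. For a class $E$ of $\R_n$, put
$$
u_E=\sum_{z\in E}\rho_z,\qquad e_E=|\nabla u_E|^2+(f-c)u_E^2 .
$$
The Borel functions $\sum_E|e_E|$ on $M$ are bounded uniformly in $n$. For almost every $p$, the plaques containing $p$ lie in a single class of $\R_n$ when $n$ is large, and then $\sum_Ee_E(p)=f(p)-c$. Hence $\int\sum_Ee_E\,d\mu<0$ for large $n$.

We apply \eqref{disint}, and then \eqref{mtp} to the integrable function
$$
F(y,z)=\frac{1}{h(y)\,|\R_n[z]|}\int_{L_y}\rho_y\,e_{\R_n[z]}\,h .
$$
This gives
$$
\int_M\sum_Ee_E\,d\mu=\int_T\Big(\frac1{h(y)\,|\R_n[y]|}\int_{L_y}e_{\R_n[y]}\,h\Big)\,d\nu(y).
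$$
So for large $n$ the inner integral is negative on a Borel set of positive measure. For $y$ in this set, the test function $u_{\R_n[y]}$ shows that $\lambda_{\{L_y\}}(f)<c$. Thus $\lambda_\LL(f)<c$, and Theorem~\ref{thspectral} gives the first assertion.

If $\mu$ is ergodic, the saturation of that set is conull. Let $f$ run over a countable dense subset of $C(M)$, and $c$ over the rationals greater than $\mu(f)$. Since $\lambda_{\{L\}}$ is $1$-Lipschitz, \eqref{spectral} holds with $\LL=\{L\}$ for almost every $L$. We conclude by Theorem~\ref{thspectral}.iii).
\end{proof}

\subsection{Leaves with property A}

\begin{theorem}\label{thA}
If the family $\LL$ has property~A, every measure in $\K(\eta,\LL)$ is amenable.
\end{theorem}

\begin{proof}
Fix $\varepsilon>0$ and take the measures $\xi_y$ given by property~A, viewed as measures on centers of plaques. On each $L\in\LL$ define $\xi_p=\sum_y\rho_y(p)\xi_y$. If $p\in S_z$, the derivative of this map at $p$ is $\sum_y d\rho_y\,(\xi_y-\xi_z)$, and only neighbors of $z$ contribute. So $p\mapsto\xi_p$ is $C\varepsilon$-Lipschitz. Moreover, $\xi_p$ is supported in a leafwise ball about $p$ whose radius $r'$ depends neither on $p$ nor on $L$.

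The set $D$ of pairs of points joined by a leafwise path of length at most $r'$ is compact in $M\times M$, by the Arzel\`a--Ascoli theorem. By Lemma~\ref{translation}, every element of $\A(\eta,\LL)$ is the first marginal of a $C\varepsilon$-invariant probability measure on $D$. Such marginals form a compact convex set, which therefore contains $\K(\eta,\LL)$.
\medbreak

Let $\mu\in\K(\eta,\LL)$, and disintegrate a corresponding measure on $D$ as $d\zeta_p(q)\,d\mu(p)$. For almost every $p$, the probability measure $\zeta_p$ is carried by the leaf of $p$. Since $\mu|_{U_i}=k_i\,dx\,d\nu_i$, taking the supremum over $F$ in \eqref{inv} gives
$$
\int_{T_i}\int_{P\cap(P-v)}\|\zeta_{(x+v,y)}-\zeta_{(x,y)}\|\,dx\,d\nu_i(y)\leq C\varepsilon
$$
for every $v$. Let $\bar\zeta_y$ be the Euclidean mean of $\zeta_p$ over $P_y$. Integrating over $|v|\leq2$, we obtain $\int_{U_i}\|\zeta_{(x,y)}-\bar\zeta_y\|\,d\mu\leq C\varepsilon$. The triangle inequality on $U_i\cap U_j$ now yields
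$$
\int\|\bar\zeta_y-\bar\zeta_{\gamma_{ij}(y)}\|\,w_{ij}(y)\,d\nu_i(y)\leq C\varepsilon,\qquad\text{where}\quad w_{ij}(y)=\int_{P_y\cap U_j}k_i\,dx .
$$
The weight $w_{ij}$ is positive on the domain of $\gamma_{ij}$, and neither $w_{ij}$ nor $C$ depends on $\varepsilon$.

Take $\varepsilon=2^{-n}$. Summing over $n$, we see that the resulting families satisfy $\|\bar\zeta^n_y-\bar\zeta^n_{\gamma_{ij}(y)}\|\to0$ almost everywhere. Push them forward by a Borel map $M\to T$ which sends each point to a plaque containing it. This does not increase norms, and since $\nu$ is quasi-invariant we obtain (R).
\end{proof}

Theorems~\ref{thspectral}, \ref{thamenable} and \ref{thA} combine as follows.

\begin{corollary}\label{corA}
Assume that the leaves of $\F$ have property~A, and let $\eta$ be admissible. Then $\K(\eta)$ is the set of amenable measures in $\M(\eta)$. An ergodic measure in $\M(\eta)$ is the limit of an $\eta$-averaging sequence if and only if it is amenable. An $\eta$-averaging sequence exists if and only if $\M(\eta)$ contains an amenable measure. \qed
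\end{corollary}

Property~A can often be read from the transverse structure.

\begin{corollary}\label{corGX}
Assume that the $T_i$ are open subsets of a space $X$, and that the $\gamma_{ij}$ are locally given by a group $\Gamma$ of homeomorphisms of $X$ in which only the identity fixes a non-empty open set pointwise. If the finitely generated subgroups of $\Gamma$ have property~A, then every limit of an $\eta$-averaging sequence in leaves without holonomy is amenable. This applies to transversely affine, projective and M\"obius foliations.
\end{corollary}

\begin{proof}
Since the set of pairs of neighbors is compact, the corresponding germs of the $\gamma_{ij}$ come from a finite symmetric set $S\subset\Gamma$, which we take to contain $1$. Let $L$ be a leaf without holonomy and $y_0\in G_L$. The product of the elements of $S$ along a closed path at $y_0$ fixes a neighborhood of $y_0$, so it is trivial. Hence the product $g_y$ along a path from $y_0$ to $y\in T_i$ is well defined, and $g_y(y_0)=y$.

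The map $y\mapsto(g_y,i)$ embeds $G_L$ in the graph on $\langle S\rangle\times\{1,\dots,m\}$ which joins $(g,i)$ to $(sg,j)$ for $s\in S$. This graph has property~A and does not depend on $L$. By Theorem~\ref{elek}, the family of its connected subgraphs has property~A, so Theorem~\ref{thA} applies. The last assertion holds because finitely generated linear groups have property~A \cite{GHW}.
\end{proof}

\subsection{Necessity of property A}

An \emph{extension} of $(M,\F)$ is a compact lamination $(M',\F')$ with a continuous map to $M$, not required to be onto, which sends each leaf isometrically onto a leaf and has the form $\mathrm{id}\times\tau_i:P\times T_i'\to P\times T_i$ over each $U_i$. In the next proof we concentrate a weight of bounded distortion on expanding subgraphs, an idea which appears for finite graphs in \cite{eleklearn}. A failure of property~A is exploited in a similar way in \cite{JMPW}.

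\begin{theorem}\label{thsharp}
For a compact lamination $(M,\F)$ without holonomy, the following are equivalent:
\smallskip

\noindent
i) the leaves of $\F$ have property~A;
\smallskip

\noindent
ii) for every extension $(M',\F')$ and every admissible form $\eta$ on $M'$, all limits of $\eta$-averaging sequences are amenable.
\end{theorem}

\begin{proof}
The graphs of an extension are among those of $\F$, so i) implies ii) by Theorem~\ref{thA}. Assume that i) fails, and take $\kappa$ and $H_n\subset G_{L_n}$ from Theorem~\ref{elek}.
\medbreak

\emph{The extension.} Let $\Omega=\zz/3\zz\times\{0,1\}$, and let $T_i^\Omega$ be the set of pairs $(y,c)$ with $y\in T_i$ and $c:\R[y]\to\Omega$. Its topology is generated by the sets $\{(y,c):y\in O,\ c(\gamma y)=\omega\}$, where $\gamma$ is a word in the $\gamma_{ij}$, $O$ is open in the domain of $\gamma$, and $\omega\in\Omega$. It is Hausdorff and second countable.

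The projection to $T_i$ is proper. Indeed, let $(y_k,c_k)$ be a sequence with $y_k\to y$. Along a subsequence, $c_k(\gamma y_k)$ is eventually constant for each word $\gamma$ defined at $y$. As there is no holonomy, this constant depends only on $\gamma y$, and so defines a limit $(y,c)$. Gluing the products $P\times T_i^\Omega$ by the changes of charts of $M$, we obtain an extension $M^\Omega$ without holonomy, whose leaves are the sets $L\times\{c\}$.

For a plaque $P_y$ of $L_n$, let $\ell_n(y)$ be the least number of steps in a chain of successively intersecting plaques from $y$ to $H_n$. Put $c_n=(\ell_n\bmod3,\,1_{H_n})$. Let $M'$ be the closure in $M^\Omega$ of the union of the leaves $L_n\times\{c_n\}$, which we still call $L_n$. Let $H$ be the set of points of its transversal whose second label is $1$. It is closed and lies over $T_0$, so it is compact.
\medbreak

\emph{The form.} For intersecting plaques $P_y,P_z$ of $M'$, let $e(y,z)\in\{-1,0,1\}$ represent the first label of $z$ minus that of $y$. This function is locally constant, and it equals $\ell_n(z)-\ell_n(y)$ on $L_n$. Chains of plaques lift to nearby leaves with the same labels, and closed chains lift to closed chains. So on each leaf of $M'$ there is an integer function $\ell$ with $e(y,z)=\ell(z)-\ell(y)$, and $\ell$ is constant on the trace of $H$. Put
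$$
h=(2m)^{-\sum_z\ell(z)\rho_z},\qquad\eta=d\log h .
$$
On $P_y$ we have $\eta=-\log(2m)\sum_ze(y,z)\,d\rho_z$, so $\eta$ is admissible. On the same plaque, $h$ is within a factor $2m$ of $(2m)^{-\ell(y)}$.
\medbreak

\emph{The measure.} At most $m^j|H_n|$ plaques of $L_n$ have $\ell_n=j$. Taking $\ell=\ell_n$, we get $\int_{L_n}h\leq C|H_n|$. Let $\mu_n\in\M(\eta)$ be the normalization of $h\,d\!\vol$ on $L_n$. It is carried by one leaf, so it is ergodic and amenable, and $\mu_n\in\A(\eta)$ by Theorem~\ref{thamenable}. It gives mass at least $1/C$ to the compact set $\{|x|\leq1/2\}\times H$. Let $\mu$ be the limit of a convergent subsequence of $\mu_n$. Then $\mu\in\A(\eta)$, and its transverse measure satisfies $\nu(H)>0$.
\medbreak

\emph{Non-amenability.} Let $S=\{\gamma_1y,\dots,\gamma_sy\}$ be a set of $s$ points of $H$ in a leaf of $\supp\mu$. We claim that at least $\kappa s$ of them have a neighbor in $H\setminus S$. There are points $y_k\to y$ with $y_k\in L_{n_k}$ and $n_k\to\infty$. For large $k$, the set $S_k=\{\gamma_1y_k,\dots,\gamma_sy_k\}$ consists of $s\leq n_k$ points of $H_{n_k}$. After passing to a subsequence, there is a fixed set of at least $\kappa s$ indices $a$ for which $\gamma_ay_k$ has a neighbor $z_{a,k}\in H_{n_k}\setminus S_k$. By compactness we may assume that $z_{a,k}$ converges to a neighbor $z_a\in H$ of $\gamma_ay$. If $z_a=\gamma_by$, the absence of holonomy gives $z_{a,k}=\gamma_by_k\in S_k$ for large $k$, which is false. This proves the claim.

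Suppose now that (H) holds for $\mu$. Let $B_n$ be the set of $y\in H$ with a neighbor in $H\setminus\R_n[y]$, so that $\nu(B_n)\to0$. By the claim, $|\R_n[y]\cap B_n|\geq\kappa|\R_n[y]\cap H|$ for almost every $y$. In \eqref{mtp}, let each $y\in H$ distribute a unit mass uniformly over $\R_n[y]\cap B_n$. Since $h(z)/h(y)\leq(2m)^2$ for equivalent points of $H$, we get $\nu(H)\leq(2m)^2\kappa^{-1}\nu(B_n)$. This is a contradiction for large $n$.
\end{proof}

\section{Examples}\label{Sex}

\subsection{Harmonic measures with hyperbolic leaves}

Suppose that the leaves are isometric to $\hh^d$, $d\geq2$, and that $h$ is harmonic on each of them. The Poisson representation gives $|\eta|\leq d-1$, with equality at some point only if $h$ is a multiple of a Poisson kernel. Put $f=((d-1)^2-|\eta|^2)/4\geq0$. The bottom of the spectrum of $\hh^d$ is $(d-1)^2/4$, so for $\psi=\varphi\sqrt h$ an integration by parts gives
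$$
\int|\nabla\varphi|^2h=\int\Big(|\nabla\psi|^2-\frac{|\eta|^2}{4}\psi^2\Big)\geq\int f\varphi^2h .
$$
Thus $\lambda(-f)\geq0$, and \eqref{spectral} forces $f=0$ on the support of every limit. So averaging sequences only produce harmonic measures whose densities are Poisson kernels, as in the example of \cite[\S 5.2]{AR}.

\subsection{A non-amenable limit on a minimal set of a smooth foliation}

Our two counterexamples are suspensions, with $\eta=0$. Cut a closed surface of genus $r$ along $r$ disjoint circles to get a sphere with $2r$ holes $\Sigma_0$. Given $r$ homeomorphisms of a compact space $Y$, use them to glue the boundary of $\Sigma_0\times Y$ back together. Elements of $\M(0)$ correspond to invariant probability measures on $Y$, and their amenability is that of the orbit relation. A finite connected subset $A$ of an orbit graph gives a domain made of $|A|$ copies of $\Sigma_0$, with one boundary circle for each edge leaving $A$.

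Non-amenability will come from a standard fact about cost, see \cite{levitt}.

\begin{lemma}\label{forest}
Let a countable group containing $a$ and $b$ act on $(Y,\nu)$, preserving the probability measure $\nu$. Let $Y_a$, $Y_b$ be Borel sets with $\nu(Y_a)+\nu(Y_b)>1$. If the edges from $y$ to $sy$, for $s\in\{a,b\}$ and $y\in Y_s$, form a forest in almost every orbit, then the orbit relation is not amenable.
\end{lemma}

\begin{proof}
Assume (H). A finite forest has fewer edges than vertices. By invariance of $\nu$, it follows that $\sum_s\nu\{y\in Y_s:sy\in\R_n[y]\}\leq1$. Letting $n\to\infty$ gives a contradiction.
\end{proof}

\begin{theorem}\label{thsolenoid}
There is a $C^\infty$ foliation by surfaces of a closed $4$-manifold with a minimal set $M$ such that:
\smallskip

\noindent
i) the leaves of $M$ have no holonomy, even in the ambient foliation;
\smallskip

\noindent
ii) $M$ carries exactly one measure $\mu\in\M(0)$, and every leaf of $M$ contains an averaging sequence with limit $\mu$;
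\smallskip

\noindent
iii) $\mu$ is not amenable.
\end{theorem}

We use a tower of coverings in which two operations alternate, as M.~Ab\'ert and Elek did to obtain strongly ergodic actions without spectral gap \cite{AE}. The realization by nested rotations follows the method of A.~Clark and S.~Hurder \cite{CH}.

\begin{proof}
\emph{The tower.} Consider finite connected Schreier graphs $X$ of the free group $\langle a,b\rangle$, with an edge $(x,s)$ from $x$ to $sx$ for $s\in\{a,b\}$. Some of the edges are \emph{marked}. A \emph{cycle} is an embedded circle, so loops and double edges count. Given a set $E$ of unmarked edges and a prime $q$, define the covering $X(E,q)=X\times\zz/q\zz$ by
$$
s(x,k)=\big(sx,\ k+1_E(x,s)\big),
$$
and mark the lifts of the marked edges. This covering is trivial over the marked subgraph. In the two operations below, each prime may be chosen as large as we wish when its turn comes.
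\smallskip

\emph{Opening.} For each unmarked edge $e$ of $X$ in turn, replace the current graph by its covering defined by a prime $q$ and the set of lifts of $e$. Skip the step if this covering is disconnected. In both cases, since $q$ is prime, the projection to $X$ of a closed path of the resulting graph crosses $e$ algebraically a multiple of $q$ times. Let $X'$ be the final graph.

Write $\sigma(X)$ for the least length of a cycle containing an unmarked edge. We claim that $\sigma(X')>\sigma(X)$. Let $Z'$ be such a cycle in $X'$, and let $Z$ be its image in $X$. No unmarked edge of $Z$ is crossed exactly once, so $Z$ has fewer edges than $Z'$. If all the cycles in $Z$ were entirely marked, the covering would be trivial over $Z$, and the connected graph $Z'$ would project injectively. So some cycle in $Z$ contains an unmarked edge, and the claim follows.
\smallskip

\emph{Marking.} Choose an unmarked edge $e$. All degrees are even, so $X\setminus e$ is connected, and hence so is $X(\{e\},q)$. The sheet $X\times\{0\}$ spans a copy of $X\setminus e$, joined to the rest by exactly two edges. Mark all the edges of this copy. The proportion of marked edges grows by at most $1/q$.
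\smallskip

Start with the graph having one vertex and no marked edge. At stage $n\geq1$, apply openings until $\sigma>n$. Then apply one marking with $q\geq2^{n+2}$, and call its sheet $A_n$. The proportion of marked edges never exceeds $1/4$. Let $X_0\leftarrow X_1\leftarrow\cdots$ be the list of all the cyclic coverings used, and let $Y$ be the inverse limit of their vertex sets. The action on each $X_j$ is transitive. So the action on the Cantor set $Y$ is minimal and has a unique invariant probability measure $\nu$. Let $M$ be its suspension over the surface of genus~$2$.
\medbreak

\emph{Proof of ii) and iii).} All later coverings are trivial over the marked sheet $A_n$. Hence $A_n$ lifts to every orbit as a connected set with exactly two edges leaving it. Since $|A_n|\to\infty$, these lifts give an averaging sequence in every leaf. By Theorem~\ref{thexist}, it converges to the only element $\mu$ of $\M(0)$.

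A cycle in an orbit graph projects injectively to $X_j$ for large $j$. As $\sigma(X_j)$ is unbounded, its image is entirely marked for some $j$. So the edges of the orbit graphs whose images are never marked form a forest. Their measure is at least $2\cdot\frac34>1$, and Lemma~\ref{forest} gives iii).
\medbreak

\emph{Smooth realization and proof of i).} Let $D$ be the closed unit disc. We construct diffeomorphisms $a_j,b_j$ of $S^2$ and embeddings $\theta_x:D\to S^2$, $x\in X_j$, with disjoint images, such that $s_j\circ\theta_x=\theta_{sx}$ for $s\in\{a,b\}$. Begin with $a_0=b_0=\mathrm{id}$ and any embedded disc.

Fix a smooth function $\chi$ on $[0,1]$, equal to $1$ on $[0,1/2]$ and to $0$ near $1$. Put $r_q(z)=e^{2\pi i\chi(|z|)/q}z$. If $X_{j+1}=X_j(E,q)$, set
$$
s_{j+1}=\theta_{sx}\circ r_q\circ\theta_x^{-1}\quad\text{on }\theta_x(D),\quad\text{for }(x,s)\in E,
$$
and $s_{j+1}=s_j$ elsewhere. Let $\tau$ map $D$ affinely onto a small disc in $\{0<|z|<1/2\}$ whose $q$ images under the powers of $r_q$ are disjoint. The embeddings $\theta_{(x,k)}=\theta_x\circ r_q^k\circ\tau$ then satisfy the required relations.

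As $q\to\infty$, $r_q$ tends to the identity in the $C^\infty$ topology. We choose $q$ so large that $s_{j+1}^{\pm1}$ is $2^{-j}$-close to $s_j^{\pm1}$ in the $C^j$ topology, and then $\tau$ so that the new discs have diameter less than $2^{-j}$. The limits $a,b$ are $C^\infty$ diffeomorphisms, and the nested discs define an equivariant embedding of $Y$ in $S^2$. So $M$ is a minimal set of the suspension of $a$ and $b$.

If $(x,s)$ is marked in $X_j$, no later step changes $s_j$ on $\theta_x(D)$. Therefore the word read along a marked cycle at $x$ acts as the identity on $\theta_x(D)$. The stabilizer of a point $y\in Y$ is generated by conjugates of the words read along cycles of its orbit graph, and we have seen that each of these cycles is marked at some level. So every element of the stabilizer fixes a neighborhood of $y$ in $S^2$.
\end{proof}

\subsection{A non-amenable limit for a minimal foliation of a closed manifold}

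If we give up transverse smoothness, the minimal set can be the whole manifold.

\begin{theorem}\label{thtorus}
There is a minimal foliation by surfaces of a closed $4$-manifold, tangentially smooth and transversely continuous, for which $\M(0)$ consists of a single measure $\mu$, every leaf contains an averaging sequence with limit $\mu$, and $\mu$ is not amenable.
\end{theorem}

Let $t$ be a minimal translation of $\TT^2$, and put $A_N=\{t^k(0):0\leq k<N\}$. We need a closing lemma in the spirit of P.~Lax's approximation by permutations \cite{lax}. Below, all diffeomorphisms are $C^\infty$ and preserve the area form.

\begin{lemma}\label{closing}
Let $s$ be a diffeomorphism of $\TT^2$, let $Z$ be a finite union of disjoint closed round discs on each of which $s$ is a power of $t$, and let $\varepsilon>0$. For all large $N$ there is a diffeomorphism $s'$ such that:
\smallskip

\noindent
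i) $s'=s$ on $Z$, the set $\{s'\neq s\}$ has area less than $\varepsilon$, and $(s')^{\pm1}$ is uniformly $\varepsilon$-close to $s^{\pm1}$;
\smallskip

\noindent
ii) for at least $(1-\varepsilon)N$ points $x\in A_N\setminus\partial Z$, we have $s'(x)\in A_N$ and $s'$ is a power of $t$ near $x$.
\end{lemma}

\begin{proof}
Apart from a number bounded independently of $N$, the points of $A_N$ in the interior of $Z$ already satisfy ii). Choose finitely many disjoint open squares $Q\subset\TT^2\setminus Z$ which cover $\TT^2\setminus Z$ up to area $\varepsilon/2$, and such that $Q$ and $s(Q)$ have diameter less than $\varepsilon$.

By equidistribution, both $Q\cap A_N$ and $Q\cap s^{-1}(A_N)$ have $N\area(Q)+o(N)$ points. Match each common point of these sets with itself, and match as many as possible of the remaining points $x$ of the first set with remaining points $x'$ of the second. The pairs $\{x,x'\}$ are disjoint, so they lie in disjoint connected open subsets $W_x$ of $Q$ of arbitrarily small total area.

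Let $t_x$ be the power of $t$ which sends $x$ to $s(x')$. The germ of $s^{-1}\circ t_x$ at $x$ extends to a diffeomorphism $\phi_x$ with compact support in $W_x$. Indeed, this germ is joined to the identity by a smooth path of area preserving germs with values in $W_x$: rescale it to its linear part, use that $SL(2,\rr)$ is connected, and translate along an arc from $x'$ to $x$. We then cut off a Hamiltonian generating this path. Let $\phi$ be the product of all the $\phi_x$. Then $s'=s\circ\phi$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thtorus}]
Let $a_0,b_0$ be free generators of a subgroup of $SL(2,\zz)$. This group acts essentially freely on $\TT^2$. For $s\in\{a,b\}$, start with $Z^s_0=\emptyset$. At step $n\geq1$, apply Lemma~\ref{closing} to $s_{n-1}$ and $Z^s_{n-1}$ with $\varepsilon_n=2^{-n-2}$, using the same $N_n\geq n$ for $a$ and $b$. Call the result $s_n$. Form $Z_n^s$ by adding small disjoint discs, on which $s_n$ is a power of $t$, around those points given by ii) which are not yet in $Z^s_{n-1}$.

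The maps $s_n$ and their inverses converge uniformly, so the limits $a,b$ are area preserving homeomorphisms. Suspend $t,a,b$ over the surface of genus~$3$. Since $t$ is minimal and uniquely ergodic, the foliation is minimal and $\M(0)=\{\mu\}$.

We have $s=s_n$ on $Z^s_n$. So for $y$ in some neighborhood of $0$, each of $a$ and $b$ sends all but $\varepsilon_nN_n$ points of the $t$-orbit segment $y+A_{N_n}$ into this segment. At most $4\varepsilon_nN_n+2$ edges of the orbit graph leave it. Every orbit meets that neighborhood, so every leaf contains an averaging sequence. Its limit is $\mu$ by Theorem~\ref{thexist}.

Finally, the sets $Y_s=\{s=s_0\}$ have area at least $3/4$. The corresponding edges belong to the orbit graphs of $\langle a_0,b_0\rangle$, almost all of which are trees. By Lemma~\ref{forest}, $\mu$ is not amenable.
\end{proof}

Leaves without holonomy always form a residual set, so this example also contains averaging sequences in the sense of \cite{AR}.

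\section{Final comments}\label{Sfc}

\subsection{Continuity and ergodicity}

In Theorem~\ref{thexist}, the continuity of $\eta$ cannot be weakened to Borel measurability; compare the remark following Theorem~4.10 of \cite{AR}. On an irrational linear foliation of $\TT^2$, let $\eta$ vanish on one leaf and equal $d_\F u$ on all the others, where $u$ is smooth and not constant. Long segments of that leaf form an $\eta$-averaging sequence. Their limit is Lebesgue measure, whose modular form is $0$ and thus differs from $\eta$ on a set of positive measure.

Ergodicity cannot be removed from Theorem~\ref{thspectral}.iii) either. For the product foliation of $\TT^2$ by circles, each limit is carried by one leaf, whereas every element of $\M(0)$ satisfies \eqref{spectral}.

\subsection{Minimality}

Theorem~1.1 of \cite{ARmin} states that a minimal $C^2$ foliation of a compact manifold, with a transverse invariant measure and no essential holonomy, is amenable when almost all its leaves are F{\o}lner. By Theorem~\ref{thsolenoid}, this statement does not extend to compact laminations, even to uniquely ergodic minimal sets of $C^\infty$ foliations. Our examples do not satisfy its hypotheses, since the ambient foliation is not minimal in the first one and we only obtain transverse continuity in the second. We have not used that theorem, and we leave open whether an example as in Theorem~\ref{thtorus} can be transversely $C^1$. By Corollary~\ref{corGX}, it cannot be transversely affine or projective.

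\end{document}
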